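\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[hidelinks]{hyperref}
\title[Kuznecov formulas for rough sets]
{KUZNECOV FORMULAS WITH POWER-SAVING REMAINDER FOR ROUGH SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{abstract}
Let $\Omega$ be a measurable subset of a closed $d$-dimensional Riemannian
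manifold, and let
$N_\Omega(\lambda)=\sum_{\lambda_j\le\lambda}|\int_\Omega e_j\,dV_g|^2$
be its Kuznecov sum. Write $V_\Omega(r)$ for the volume of the pairs of
points at distance less than $r$, the first in $\Omega$ and the second
outside it. With no regularity assumption, we prove that
$$
\vol(\Omega)-N_\Omega(\lambda)\asymp\lambda^dV_\Omega(1/\lambda),
\qquad\lambda\ge1,
$$
with constants depending only on the manifold. This removes both hypotheses
from a theorem of Hu and Xi. We then show that the left side is given by a
Bessel transform of $V_\Omega$. For every set, the relative error is
$O(\lambda^{-1})$ in the mean. For every set with porous boundary, it is
pointwise $O(\lambda^{-\eta})$, and on surfaces the range of $\eta$ is
optimal up to the endpoint. For the lattice self-similar boundaries of Hu
and Xi, we deduce that the log-periodic profile is H\"older continuous and
that a two-term formula holds with a power-saving error.
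\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of
dimension $d\ge2$. Fix a real orthonormal basis $\{e_j\}_{j\ge0}$ of
$L^2(M)$ with $-\Delta_ge_j=\lambda_j^2e_j$. The sums
$\sum_{\lambda_j\le\lambda}|\int e_j\,d\mu|^2$ were studied for
submanifold measures by Zelditch \cite{Zel} and by Wyman and Xi \cite{WX},
and for fractal measures by Xi \cite{Xi}. Hu and Xi \cite{HX} recently
considered
\[
N_\Omega(\lambda):=\sum_{\lambda_j\le\lambda}
\left|\int_\Omega e_j\,dV_g\right|^2,
\qquad
R_\Omega(\lambda):=\vol(\Omega)-N_\Omega(\lambda),
\]
for a domain $\Omega\subset M$. They related the decay of the tail
$R_\Omega$ to the \emph{crossing function}
\[
V_\Omega(r):=\vol^{2d}
\bigl\{(x,y)\in\Omega\times(M\setminus\Omega):d_g(x,y)<r\bigr\}.
\]

Three of their results are the starting point of this paper. Let
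$s\in[d-1,d)$. First, if $\partial\Omega$ is $s$-Ahlfors regular and
$\Omega$ satisfies the two-sided corkscrew condition, then
$R_\Omega(\lambda)\asymp\lambda^{s-d}$ \cite[Theorem 1.1]{HX}. Second,
$\lambda^{d-s}R_\Omega(\lambda)$ has a positive finite limit if and only if
$r^{s-2d}V_\Omega(r)$ does \cite[Theorem 1.2]{HX}. Third, for lattice
self-similar boundaries with commensurable spans,
$\lambda^{d-s}R_\Omega(\lambda)$ lies asymptotically between two shifted
values of a log-periodic function, which is allowed to have jumps
\cite[Theorem 1.5]{HX}. The proofs use the heat kernel and Tauberian
theorems, and give no rate of convergence.

We strengthen all three statements. The order of $R_\Omega$ is found for
every measurable set. Either one of the two hypotheses of
\cite[Theorem 1.1]{HX} turns out to give an asymptotic formula with a
power-saving error. The log-periodic function never has jumps.

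\subsection*{Notation}

The set $\Omega\subset M$ is always measurable, with
$0<\vol(\Omega)<\vol(M)$, and $\partial\Omega$ is its topological boundary.
The open $r$-neighborhood of a set $F$ is $F_r$. In the proofs we drop the
subscript $\Omega$ and write
\[
u=\mathbf 1_\Omega,\qquad a_j=\int_\Omega e_j\,dV_g,\qquad
L=\sqrt{-\Delta_g},\qquad S_\lambda=\mathbf 1_{[0,\lambda]}(L).
\]
Thus $R(\lambda)=\sum_{\lambda_j>\lambda}a_j^2=\|u-S_\lambda u\|^2$, where
$\|\cdot\|$ is the $L^2$ norm. We put $\langle t\rangle=1+|t|$. The symbols
$\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to
constants.

\subsection{Main results}

The first theorem has no geometric hypothesis.

\begin{theorem}[The order of the Kuznecov tail]
\label{thm:order}
There are constants $c,C>0$, depending only on $(M,g)$, such that for every
measurable $\Omega\subset M$ and every $\lambda\ge1$,
\[
c\,\lambda^dV_\Omega(1/\lambda)
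\le\vol(\Omega)-N_\Omega(\lambda)
\le C\,\lambda^dV_\Omega(1/\lambda).
\]
\end{theorem}

In particular, $R_\Omega(\lambda)\asymp\lambda^{s-d}$ holds if and only if
$V_\Omega(r)\asymp r^{2d-s}$. By \cite[Proposition 2.1]{HX}, this contains
\cite[Theorem 1.1]{HX}. Theorem \ref{thm:order} compares one frequency with
one length, so it also covers sets whose roughness varies from scale to
scale.

To pass from an estimate to a formula, we need two definitions.

\begin{definition}[Crossing transform]
Let $T=\inj(M)/3$, and fix a real function $\chi\in C_c^\infty([0,T))$
equal to $1$ near $0$. The \emph{crossing transform} of $\Omega$ is
\[
\cJ_\Omega(\lambda):=\int_0^\infty\chi(r)
\Bigl(\frac{\lambda}{2\pi r}\Bigr)^{d/2}J_{d/2}(\lambda r)\,dV_\Omega(r),
\]
where $J_{d/2}$ is the Bessel function. It is continuous in $\lambda$, and
it depends on $\Omega$ only through $V_\Omega$.
\end{definition}

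\begin{definition}[Assouad dimension and porosity]
The \emph{Assouad dimension} $\dimA F$ of $F\subset M$ is the infimum of the
numbers $b$ with the following property: for some $C$, every set
$F\cap B(x,\rho)$ can be covered by $C(\rho/r)^b$ balls of radius $r$
whenever $0<r\le\rho$. We call $F$ \emph{porous} if $\dimA F<d$, and we put
\[
\kappa_\Omega:=1-\frac{\dimA\partial\Omega}{d}.
\]
\end{definition}

This agrees with the usual notion of porosity \cite[Theorem 5.2]{Luu}. An
$s$-Ahlfors regular set has Assouad dimension $s$. A corkscrew condition on
just one side also makes $\partial\Omega$ porous.

\begin{theorem}[Kuznecov formula with remainder]
\label{thm:formula}
Let $\Omega\subset M$ be measurable.
\begin{enumerate}
\item[(i)] There is $C=C(M,g,\chi,\vol(\Omega))$ such that
\[
\frac1\Lambda\int_\Lambda^{2\Lambda}
\bigl|N_\Omega(\lambda)-\vol(\Omega)+\cJ_\Omega(\lambda)\bigr|\,d\lambda
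\le C\Lambda^{-1}R_\Omega(\Lambda),\qquad\Lambda\ge1.
\]
\item[(ii)] If $\partial\Omega$ is porous, then
\begin{equation}
\label{eq:formula}
N_\Omega(\lambda)=\vol(\Omega)-\cJ_\Omega(\lambda)
+O\bigl(\lambda^{-\eta}R_\Omega(\lambda)\bigr),\qquad\lambda\to\infty,
\end{equation}
for every $\eta<\frac23\kappa_\Omega$. If $d=2$, or if $M$ is flat, this
holds for every $\eta<\kappa_\Omega$.
\item[(iii)] For each $s\in[1,2]$, the round sphere $S^2$ contains a domain
$\Omega$ with $\dimA\partial\Omega=s$ for which \eqref{eq:formula} fails for
every $\eta>\kappa_\Omega$.
\end{enumerate}
\end{theorem}

For example, on a surface and under the hypotheses of
\cite[Theorem 1.1]{HX}, the second term $\cJ_\Omega(\lambda)$ has size
$\lambda^{s-2}$ and the error is
$O(\lambda^{\frac32(s-2)+\varepsilon})$. The case $s=2$ of (iii) shows that
porosity cannot be omitted from (ii). We make no claim that the exponents in
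(ii) are optimal when $d\ge3$.

Next we consider crossing functions that behave like a power. For complex
$z$ with $0<\operatorname{Re}z\le1$, set
\[
A(z):=\frac{2^z\,\Gamma\bigl(1+\frac{d+z}2\bigr)}
{\pi^{d/2}\,\Gamma\bigl(1-\frac z2\bigr)}\ne0.
\]

\begin{theorem}[Power savings in the two-term law]
\label{thm:power}
Let $\Omega\subset M$ be measurable, $s\in[d-1,d)$, and $v>0$. Each of the
following statements implies the other.
\begin{enumerate}
\item[(i)] For some $\gamma>0$, we have
$V_\Omega(r)=r^{2d-s}\bigl(v+O(r^\gamma)\bigr)$ as $r\to0^+$.
\item[(ii)] For some $\eta>0$, we have
\[
N_\Omega(\lambda)=\vol(\Omega)
-\lambda^{s-d}\bigl(A(d-s)\,v+O(\lambda^{-\eta})\bigr),
\qquad\lambda\to\infty.
\]
\end{enumerate}
The equivalence also holds with both error terms replaced by $o(1)$.
\end{theorem}

For domains, the last sentence is \cite[Theorem 1.2]{HX}. At the endpoint
$s=d-1$, the normalized tail has a limit for every set.

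\begin{corollary}[The perimeter of an arbitrary set]
\label{cor:perimeter}
For every measurable $\Omega\subset M$,
\[
\lim_{\lambda\to\infty}\lambda\bigl(\vol(\Omega)-N_\Omega(\lambda)\bigr)
=\frac1\pi\Per(\Omega)\in(0,\infty].
\]
\end{corollary}

For finite perimeter this is due to Beretti and Gennaioli \cite{BG} in
$\R^d$, and to Hu and Xi \cite[Corollary 1.3]{HX} on manifolds. In
\cite{BG} it is also shown that a bound at all large frequencies forces
finite perimeter. Corollary \ref{cor:perimeter} adds that a bound
$R_\Omega(\lambda)\le C/\lambda$ along a single sequence is enough.

\begin{remark}[Fourier tails and moduli of continuity]
For general $f\in L^2(\R^d)$, Gioev \cite{Gio} showed that the modulus of
continuity is comparable to a \emph{modified} Fourier tail, which includes
weighted low frequencies. Following an idea from \cite{BCT}, he passed to
the true tail under two-sided power bounds. Some such hypothesis is needed
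for general $f$, whose tail may vanish. For indicator functions,
Kolountzakis and Wolff \cite{KW} proved a lower bound of order
$\lambda^{-1}$.

Our proof of Theorem \ref{thm:order} adapts to the geodesic flow an idea of
Kindler, Kirshner and O'Donnell \cite{KKO}. They used the subadditivity of
rotation sensitivity to bound the Hermite tails of two-valued functions from
below. Closely related are Rathore's criterion \cite{Rat}, which compares
moduli of smoothness of consecutive orders, and the interpolation
inequalities for double-well energies in \cite{CSZ}.
\end{remark}

\begin{remark}[Weighted restriction estimates]
Theorem \ref{thm:formula}(ii) relies on the fractal restriction theorem of
Du and Zhang \cite{DZ}, and on its analogue for surfaces, due to Gao, Miao
and Xi \cite{GMX}. We use them to bound the mass of $\mathbf 1_\Omega$ in
short spectral windows. In $\R^d$, the corresponding problem concerns
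spherical averages of $\widehat{\mathbf 1_\Omega}$. Iosevich, Merlo and
Mourgoglou \cite{IMM} recently found the sharp decay of these averages for
$C^{1,\sigma}$ domains, where the bounds are stronger than those proved here
for porous boundaries. The example for Theorem \ref{thm:formula}(iii) is of
Knapp type, as in \cite{Sha,GMX}. Like the examples in \cite{IMM}, it
superposes perturbations at widely separated frequencies.
\end{remark}

\subsection{Oscillating profiles and self-similar boundaries}

Call a function $\Pi$ on $(0,\infty)$ \emph{log-almost periodic} if it is a
uniform limit of finite linear combinations of the functions $r^{iy}$,
$y\in\R$. Continuous multiplicatively periodic functions are examples. Such
a function is determined by its coefficients
\[
\widehat\Pi(y):=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
\Pi(e^t)e^{-iyt}\,dt .
\]

\begin{theorem}[Oscillating second terms]
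\label{thm:profile}
Let $\partial\Omega$ be porous and $s\in[d-1,d)$. Suppose that
$V_\Omega(r)=r^{2d-s}(\Pi(r)+o(1))$ as $r\to0^+$, with $\Pi$ log-almost
periodic. Then
\begin{equation}
\label{eq:profile}
N_\Omega(\lambda)=\vol(\Omega)-\lambda^{s-d}\bigl(P(\lambda)+o(1)\bigr),
\qquad\lambda\to\infty,
\end{equation}
for a log-almost periodic function $P$ with
$\widehat P(-y)=A(d-s+iy)\widehat\Pi(y)$. For every $\kappa<\kappa_\Omega$,
\begin{equation}
\label{eq:holder}
|P((1+\delta)\lambda)-P(\lambda)|\le C_\kappa\delta^\kappa,
\qquad\lambda>0,\quad0<\delta\le1.
\end{equation}
If the $o(1)$ in the hypothesis is $O(r^\gamma)$ for some $\gamma>0$, then
the $o(1)$ in \eqref{eq:profile} is $O(\lambda^{-\eta})$ for some $\eta>0$.
\end{theorem}

Since $A$ has no zeros, $P$ and $\Pi$ have the same multiplicative periods.
In particular, $P$ is constant exactly when $\Pi$ is.

We apply this to the admissible self-similar boundaries of
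\cite[Definition 4.2]{HX}, a class that contains the Koch snowflake. Such a
boundary is a finite union of compatible self-similar pieces satisfying the
open set condition. A piece is \emph{lattice} if the logarithms of its
contraction ratios generate a discrete group $h\mathbb Z$, and $h$ is then
its \emph{span}. The properties we need are recalled in
Section \ref{sec:self-similar}.

\begin{theorem}[Self-similar boundaries]
\label{thm:self-similar}
Let $\Omega\subset\mathbb T^d$ have an admissible self-similar boundary of
dimension $s\in(d-1,d)$. Then \eqref{eq:profile} holds with a log-almost
periodic $P$ such that $\inf P>0$, and \eqref{eq:holder} holds for every
$\kappa<1-s/d$. If all pieces are lattice, then for some $\eta>0$,
\[
N_\Omega(\lambda)=\vol(\Omega)-\lambda^{s-d}P(\lambda)
+O(\lambda^{s-d-\eta}).
\]
If their spans are also commensurable, then $P$ is multiplicatively periodic
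and equals the function $P_\Omega$ of \cite[Theorem 1.5]{HX}.
\end{theorem}

Thus the continuity assumed in \cite[Remark 5.1]{HX} always holds. Pieces of
mixed arithmetic type and incommensurable spans are covered as well.

\subsection{Organization of the paper}

Theorem \ref{thm:order} is proved in Section \ref{sec:order}.
Section \ref{sec:wave} bounds $R-\cJ$ by the spectral mass near $\lambda$,
which gives Theorem \ref{thm:formula}(i). Section \ref{sec:porous} estimates
that mass and proves parts (ii) and (iii). Section \ref{sec:two-term}
contains the proofs of Theorem \ref{thm:power},
Corollary \ref{cor:perimeter} and Theorem \ref{thm:profile}. Self-similar
boundaries are treated in Section \ref{sec:self-similar}.

\section{Two-sided estimates for the Kuznecov tail}
\label{sec:order}

In this section, constants depend only on $(M,g)$. The main point is that
the high frequencies of an indicator function control its low frequencies.

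\begin{proposition}
\label{prop:low}
For every measurable $\Omega$ and every $\lambda\ge1$,
\[
\|\nabla S_\lambda u\|^2=\sum_{\lambda_j\le\lambda}\lambda_j^2a_j^2
\lesssim\lambda^2R(\lambda).
\]
\end{proposition}

\begin{proof}
Give the unit sphere bundle $SM$ the Liouville measure whose fibers have
mass one, and regard functions on $M$ as functions on $SM$. Composition with
the geodesic flow defines a unitary group $U_t$ on $L^2(SM)$. Let $X$ be its
generator. For $f\in C^\infty(M)$ we have $Xf(x,\xi)=df_x(\xi)$ and
$X^2f(x,\xi)=\nabla^2f(\xi,\xi)$. Hence $\|Xf\|=d^{-1/2}\|\nabla f\|$ and
$\|X^2f\|\le\|\nabla^2f\|$.

Take $f=S_\lambda u$. Bochner's formula gives
\[
\|\nabla^2f\|^2=\|\Delta_gf\|^2
-\int_M\operatorname{Ric}(\nabla f,\nabla f)\,dV_g
\lesssim\lambda^2\|\nabla f\|^2 .
\]
Therefore $\|X^2f\|\le B\lambda\|Xf\|$ for some $B=B(M,g)>0$.

Because $u$ takes only the values $0$ and $1$, the functions $U_tu-u$ and
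$U_{-t}u-u$ never have opposite signs. Thus
$|U_tu-u|\le|U_tu-2u+U_{-t}u|$ pointwise. Since
$\|u-f\|=R(\lambda)^{1/2}$, Taylor's formula shows that for $t>0$,
\begin{align*}
t\|Xf\|-\tfrac12t^2\|X^2f\|-2R(\lambda)^{1/2}
&\le\|U_tu-u\|\\
&\le\|U_tu-2u+U_{-t}u\|
\le t^2\|X^2f\|+4R(\lambda)^{1/2}.
\end{align*}
For $t=(3B\lambda)^{-1}$ we have
$\frac32t^2\|X^2f\|\le\frac12t\|Xf\|$. It follows that
$t\|Xf\|\le12R(\lambda)^{1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The function
\[
\omega(t):=\|U_tu-u\|_{L^2(SM)}^2=\|U_tu-u\|_{L^1(SM)}
\]
is subadditive. For $0<t\le1/\lambda$, Proposition \ref{prop:low} gives
\[
\omega(t)^{1/2}\le t\|XS_\lambda u\|+2R(\lambda)^{1/2}
\lesssim R(\lambda)^{1/2}.
\]
Hence $\omega(t)\lesssim(1+\lambda t)R(\lambda)$ for all $t>0$. Let
$0<r\le1+\operatorname{diam}M$. The map $\exp_x$ sends the ball of radius
$r$ in $T_xM$ onto $B(x,r)$, with bounded Jacobian. So
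\begin{equation}
\label{eq:V-upper}
2V(r)=\iint_{d_g(x,y)<r}|u(x)-u(y)|
\lesssim\int_0^r\omega(t)t^{d-1}\,dt
\lesssim r^d(1+\lambda r)R(\lambda).
\end{equation}
The choice $r=1/\lambda$ proves the lower bound.

The upper bound is a Jackson-type inequality. With $r=1/\lambda$, normalize
a bump function of $d_g(x,y)/r$ to obtain a smooth kernel $k\ge0$, supported
in $\{d_g(x,y)<r\}$, with
\[
\int_Mk(x,y)\,dV_g(y)=1,\qquad k+r|\nabla_xk|\lesssim r^{-d}.
\]
Let $w(x)=\int k(x,y)u(y)\,dV_g(y)$. Since $\int\nabla_xk\,dV_g(y)=0$, the
Cauchy--Schwarz inequality gives
\[
|w(x)-u(x)|^2+r^2|\nabla w(x)|^2
\lesssim r^{-d}\int_{B(x,r)}|u(y)-u(x)|^2\,dV_g(y).
\]
Consequently
$R(\lambda)^{1/2}\le\|u-w\|+\lambda^{-1}\|\nabla w\|
\lesssim(r^{-d}V(r))^{1/2}$.
\end{proof}

\begin{corollary}[Doubling]
\label{cor:doubling}
If $\lambda\ge1$ and $0\le\mu\le\lambda$, then
\[
R(\mu)\lesssim\frac{\lambda}{1+\mu}R(\lambda).
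\]
In particular,
$R(\lambda)\gtrsim\lambda^{-1}\vol(\Omega)\vol(M\setminus\Omega)$.
\end{corollary}

\begin{proof}
For $\mu\ge1$, combine $R(\mu)\lesssim\mu^dV(1/\mu)$ with
\eqref{eq:V-upper}. For $\mu<1$, use \eqref{eq:V-upper} and
\[
R(\mu)\le R(0)=\frac{\vol(\Omega)\vol(M\setminus\Omega)}{\vol(M)}
=\frac{V(1+\operatorname{diam}M)}{\vol(M)}.\qedhere
\]
\end{proof}

\section{The crossing transform and the Kuznecov tail}
\label{sec:wave}

For $\lambda\ge1$, we measure the spectral mass near $\lambda$ by
\[
W(\lambda):=\lambda^{-4}+\sum_j\langle\lambda_j-\lambda\rangle^{-4}a_j^2 .
\]

\begin{proposition}
\label{prop:comparison}
For every measurable $\Omega$ and every $\lambda\ge1$,
\[
|R(\lambda)-\cJ(\lambda)|\le C(M,g,\chi)\,W(\lambda).
\]
\end{proposition}

The proof has two steps. We show that multiplying the kernel of $S_\lambda$
by a smooth amplitude has little effect on its integral over
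$\Omega\times(M\setminus\Omega)$. We then express the Bessel kernel through
spectral kernels with smooth amplitudes.

\subsection{Smooth amplitudes}

Put $\|f\|_\lambda:=\|\langle L-\lambda\rangle^{-2}f\|$ and $u'=1-u$. Then
$\|u\|_\lambda^2+\|u'\|_\lambda^2\lesssim W(\lambda)$.

\begin{lemma}
\label{lem:commutator}
There is an integer $K$ such that, uniformly in $\lambda\ge1$ and
$\phi\in C^\infty(M)$,
\[
\|\phi f\|_\lambda\lesssim\|\phi\|_{C^K}\|f\|_\lambda,
\qquad
|\langle[S_\lambda,\phi]f,f'\rangle|
\lesssim\|\phi\|_{C^K}\|f\|_\lambda\|f'\|_\lambda .
\]
\end{lemma}

\begin{proof}
Let $Q_k=\mathbf 1_{[k,k+1)}(L)$ for integers $k\ge0$. Choose a Schwartz
function $\zeta$ with $\int\zeta(t)e^{it\tau}\,dt=1$ for $|\tau|\le1$.
Comparing matrix entries in the basis $\{e_j\}$, we find
\[
Q_k\phi Q_l=\int\zeta(t)e^{-it(k-l)}\,Q_ke^{itL}\phi e^{-itL}Q_l\,dt .
\]
Since $L$ is a scalar pseudodifferential operator of order one, the iterated
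commutators $[L,[L,\dots,[L,\phi]]]$ have order zero. The norm of each is
controlled by finitely many derivatives of $\phi$. Six integrations by parts
in $t$ therefore give
\begin{equation}
\label{eq:almost-diagonal}
\|Q_k\phi Q_l\|_{L^2\to L^2}\lesssim\|\phi\|_{C^K}\langle k-l\rangle^{-6}.
\end{equation}
The first estimate follows by Schur's test, because
$\langle k-\lambda\rangle^{-2}
\le\langle k-l\rangle^2\langle l-\lambda\rangle^{-2}$.

For the second, write
$[S_\lambda,\phi]=S_\lambda\phi(1-S_\lambda)-(1-S_\lambda)\phi S_\lambda$.
Only the blocks with $k\le\lambda<l+1$ or $l\le\lambda<k+1$ contribute. For
these,
\[
\langle k-l\rangle^{-6}\lesssim
\langle k-l\rangle^{-2}\langle k-\lambda\rangle^{-2}
\langle l-\lambda\rangle^{-2},
\]
and we apply \eqref{eq:almost-diagonal} and Schur's test again.
\end{proof}

For real $b\in C^\infty(M\times M)$ and a bounded, rapidly decreasing
function $h$, define
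\[
I(b,h):=\int_\Omega\int_{M\setminus\Omega}
b(x,y)\,h(L)(x,y)\,dV_g(y)\,dV_g(x).
\]

\begin{lemma}
\label{lem:amplitude}
If $|h(\tau)|\le\langle\tau-\lambda\rangle^{-4}$ for $\tau\ge0$, then
$|I(b,h)|\le C_bW(\lambda)$. If $b(x,x)=1$ for all $x$, then
$|I(b,\mathbf 1_{[0,\lambda]})-R(\lambda)|\le C_bW(\lambda)$.
\end{lemma}

\begin{proof}
Expand $b(x,y)=\sum_n\phi_n(x)e_n(y)$. As $b$ is smooth,
$\sum_n\|\phi_n\|_{C^K}\|e_n\|_{C^K}<\infty$, and
\[
I(b,h)=\sum_n\langle h(L)(e_nu'),\phi_nu\rangle .
\]
In the first case, the $n$th term is bounded by
$\|e_nu'\|_\lambda\|\phi_nu\|_\lambda$, and Lemma \ref{lem:commutator}
applies. In the second case, $\sum_n\phi_ne_n=1$, so
\[
I(b,\mathbf 1_{[0,\lambda]})=\langle S_\lambda u',u\rangle
+\sum_n\langle[S_\lambda,e_n]u',\phi_nu\rangle .
\]
The first term is $R(\lambda)$, since $S_\lambda1=1$. The sum is
$O(W(\lambda))$ by Lemma \ref{lem:commutator}.
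\end{proof}

\subsection{Inverting the Hadamard parametrix}

For an even function $h$, set
\[
\cK h(|z|):=(2\pi)^{-d}\int_{\R^d}e^{iz\cdot\xi}h(|\xi|)\,d\xi,
\qquad
\cD h(\tau):=-\frac{h'(\tau)}{2\tau}.
\]
We use the Hadamard parametrix \cite[Theorem 3.1.5]{Sog} in the following
form. There are real smooth functions $\alpha_\nu$ on
$\{d_g(x,y)<2T\}$, with $\alpha_0>0$ and $\alpha_0(x,x)=1$, such that for
$n>d+3$ and $|t|<2T$,
\begin{equation}
\label{eq:hadamard}
\cos(tL)(x,y)=\sum_{\nu=0}^n\alpha_\nu(x,y)\,
\cK\bigl[\cD^\nu\cos(t\,\cdot)\bigr](d_g(x,y))+\mathcal E_n(t,x,y)
\end{equation}
as distributions on that set. The remainder is of class $C^{n-d-3}$ up to
the boundary of this region, and it vanishes at $t=0$. We fix $n=d+10$.

Let $\psi$ be the radial Schwartz function on $\R^d$ with
$\int e^{iz\cdot\xi}\psi(\xi)\,d\xi=\chi(|z|)$. Define an even function
$m=m_\lambda$ by $m(|\xi|)=(\mathbf 1_{\{|\cdot|\le\lambda\}}*\psi)(\xi)$.
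Then
\begin{equation}
\label{eq:Km}
\cK m(r)=\chi(r)\,\cK\mathbf 1_{[-\lambda,\lambda]}(r)
=\chi(r)\Bigl(\frac\lambda{2\pi r}\Bigr)^{d/2}J_{d/2}(\lambda r).
\end{equation}

The function $\psi$ has integral one, and its derivatives have integral
zero. Hence $m-\mathbf 1_{[-\lambda,\lambda]}$ and each derivative
$m^{(k)}$, $k\ge1$, are $O(\langle|\tau|-\lambda\rangle^{-N})$ for all $N$,
uniformly in $\lambda\ge1$. It follows that
\begin{equation}
\label{eq:m-bounds}
|m-\mathbf 1_{[-\lambda,\lambda]}|(\tau)
+\lambda^\nu|\cD^\nu m(\tau)|
\le C_{\nu,N}\langle|\tau|-\lambda\rangle^{-N},\qquad\nu\ge1.
\end{equation}
This is immediate for $|\tau|\ge\lambda/2$. For $|\tau|\le\lambda/2$,
iterate the identity $\cD h(\tau)=-\frac12\int_0^1h''(\sigma\tau)\,d\sigma$.

\begin{lemma}
\label{lem:inversion}
There are real $b_0,\dots,b_n\in C^\infty(M\times M)$, independent of
$\lambda$, with $b_0(x,x)=1$, such that uniformly on $M\times M$,
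\[
\cK m(d_g(x,y))=\sum_{\mu=0}^nb_\mu(x,y)\,(\cD^\mu m)(L)(x,y)
+O(\lambda^{-4}).
\]
\end{lemma}

\begin{proof}
Since $m(\tau)=\int e^{-i\tau z_1}\cK m(|z|)\,dz$, the one-dimensional
Fourier transform of $m$ is supported in $[-T,T]$. By the Paley--Wiener
theorem, the same is true of each even Schwartz function $h=\cD^\mu m$.
Insert \eqref{eq:hadamard} into
$h(L)=(2\pi)^{-1}\int\widehat h(t)\cos(tL)\,dt$. For $d_g(x,y)<2T$ we get
\[
h(L)(x,y)=\sum_{\nu=0}^n\alpha_\nu(x,y)\,\cK[\cD^\nu h](d_g(x,y))
+\int_\R h(\tau)\varrho(\tau,x,y)\,d\tau .
\]
Here $2\pi\varrho$ is the Fourier transform in $t$ of $\mathcal E_n$ times a
cutoff in $C_c^\infty(-2T,2T)$ equal to $1$ on $[-T,T]$. Thus
$|\varrho|\lesssim\langle\tau\rangle^{-7}$ and
$\int\varrho\,d\tau=\mathcal E_n(0,x,y)=0$. By \eqref{eq:m-bounds}, the
last integral is $O(\lambda^{-4})$; when $\mu=0$, first replace $m$ by
$m-1$.

As $\alpha_0>0$, there are smooth functions $\beta_0=1/\alpha_0$,
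$\beta_1,\dots,\beta_n$ such that, as polynomials in $Z$,
\[
\Bigl(\sum_{\mu=0}^n\beta_\mu Z^\mu\Bigr)
\Bigl(\sum_{\nu=0}^n\alpha_\nu Z^\nu\Bigr)
=1+\sum_{k=n+1}^{2n}\gamma_kZ^k
\]
with smooth $\gamma_k$. Therefore, on $\{d_g\le3T/2\}$,
\[
\sum_{\mu=0}^n\beta_\mu\,(\cD^\mu m)(L)(x,y)
=\cK m(d_g)+\sum_{k=n+1}^{2n}\gamma_k\,\cK[\cD^km](d_g)+O(\lambda^{-4}).
\]
For $k>n$, \eqref{eq:m-bounds} gives
$|\cK[\cD^km]|\lesssim\lambda^{d-1-k}\le\lambda^{-4}$. Finally, multiply by
a smooth cutoff equal to $1$ on $\{d_g\le T\}$ and supported in
$\{d_g<3T/2\}$. This leaves $\cK m(d_g)$ unchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
By \eqref{eq:Km}, $\cJ(\lambda)$ is the integral of $\cK m(d_g(x,y))$ over
$\Omega\times(M\setminus\Omega)$. Lemma \ref{lem:inversion} gives
\[
\cJ(\lambda)=I(b_0,\mathbf 1_{[0,\lambda]})
+I(b_0,m-\mathbf 1_{[0,\lambda]})
+\sum_{\mu=1}^nI(b_\mu,\cD^\mu m)+O(\lambda^{-4}).
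\]
Now apply Lemma \ref{lem:amplitude} and \eqref{eq:m-bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}\textup{(i)}]
Separate the terms with $\lambda_j\le\Lambda/2$ from the others. By
Corollary \ref{cor:doubling},
\[
\int_\Lambda^{2\Lambda}W(\lambda)\,d\lambda
\lesssim\Lambda^{-3}+R(\Lambda/2)\lesssim R(\Lambda).
\]
The claim follows from Proposition \ref{prop:comparison}.
\end{proof}

\section{Kuznecov remainders for porous boundaries}
\label{sec:porous}

From now on, constants may depend on $\Omega$. The pointwise formula
\eqref{eq:formula} will follow from the next estimate.

\begin{proposition}[Short spectral windows]
\label{prop:window}
Let $\partial\Omega$ be porous and $0<\kappa<\kappa_\Omega$. For all large
$\lambda$,
\begin{equation}
\label{eq:window}
R(\lambda)-R((1+\delta)\lambda)\lesssim\delta^\kappa R(\lambda),
\qquad\lambda^{-2/3}\le\delta\le1 .
\end{equation}
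If $d=2$ or $M$ is flat, the estimate also holds for $\delta=\lambda^{-1}$.
\end{proposition}

\subsection{Weighted restriction estimates}

We quote two results. The first is due to Du and Zhang \cite{DZ}. The form
below, for the sphere, is recorded in \cite[Section 4]{Sha}.

\begin{theorem}[Du--Zhang]
\label{thm:DZ}
Let $1\le b\le d$, and let $Y\subset\R^d$ be measurable with
\begin{equation}
\label{eq:frostman}
\vol(Y\cap B(x,r))\le C_0r^b,\qquad x\in\R^d,\quad r\ge1.
\end{equation}
Then for $\rho\ge1$, $\varepsilon>0$ and $f\in L^2(S^{d-1})$,
\[
\int_{Y\cap B(0,\rho)}|\widehat{f\,d\sigma}|^2\,dx
\le C(d,b,\varepsilon)\,C_0\,\rho^{b/d+\varepsilon}\|f\|_{L^2(S^{d-1})}^2 .
\]
\end{theorem}

On $M$, the analogue of \eqref{eq:frostman} at wavelength $1/\lambda$ is
\begin{equation}
\label{eq:frostman-M}
\vol(Y\cap B(x,r))\le C_0\lambda^{-d}(\lambda r)^b,
\qquad x\in M,\quad r\ge1/\lambda .
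\end{equation}

\begin{theorem}[Gao--Miao--Xi]
\label{thm:GMX}
Let $d=2$, $1\le b\le2$ and $\lambda\ge1$, and let $Y\subset M$ satisfy
\eqref{eq:frostman-M}. If $f$ has $L$-spectrum in $[\lambda,\lambda+1]$,
then for every $\varepsilon>0$,
\[
\|f\|_{L^2(Y)}^2\le C(M,g,b,C_0,\varepsilon)\,
\lambda^{b/2-1+\varepsilon}\|f\|^2 .
\]
\end{theorem}

This is \cite[Lemma 2.1 and Proposition 2.2]{GMX}, taken at radius $\lambda$
with the weight $\mathbf 1_Y(\cdot/\lambda)$. Those results concern a
smoothed projector whose multiplier equals $1$ at $\lambda$. One passes to
$[\lambda,\lambda+1]$ by cutting it into a bounded number of short
intervals.

Theorem \ref{thm:DZ} extends to approximate solutions of the Helmholtz
equation. Write $\Delta_0$ for the Euclidean Laplacian.

\begin{lemma}
\label{lem:helmholtz}
Let $1\le b<d$, let $Y\subset\R^d$ satisfy \eqref{eq:frostman}, and let
$0<\kappa<1-b/d$. For $\rho\ge1$ and $w\in C_c^\infty(B(0,\rho))$,
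\[
\|w\|_{L^2(Y)}^2\le C(d,b,C_0,\kappa)\,\rho^{-\kappa}
\bigl(\|w\|^2+\rho^2\|(\Delta_0+1)w\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Write $w=w_1+w_2$, where $\widehat w_1$ is the restriction of $\widehat w$
to $\frac12\le|\xi|\le2$. Then $\|w_2\|\lesssim\|(\Delta_0+1)w\|$, which is
acceptable. By polar coordinates, Minkowski's inequality and
Theorem \ref{thm:DZ} applied to bounded dilates of $Y$,
\[
\|w_1\|_{L^2(Y\cap B(0,\rho))}\lesssim\rho^{(1-\kappa)/2}
\int_{1/2}^2\|\widehat w(t\,\cdot)\|_{L^2(S^{d-1})}\,dt .
\]
Apply the Cauchy--Schwarz inequality with the weight
$1+\rho^2(t^2-1)^2$, whose reciprocal has integral $O(1/\rho)$. Plancherel's
theorem finishes the proof.
\end{proof}

\subsection{The window estimate}

\begin{proof}[Proof of Proposition \ref{prop:window}]
Put $F=\partial\Omega$. A minimizing geodesic from $\Omega$ to its
complement meets $F$, so $V(r)\lesssim r^d\vol(F_r)$. By
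Section \ref{sec:order}, $V(r)\gtrsim r^{d+1}$ for $r\le1$. Hence
$\dimA F\ge d-1\ge1$. Choose $b$ with $\dimA F<b<d(1-\kappa)$. Then
$Y:=F_{2/\lambda}$ satisfies \eqref{eq:frostman-M}, with $C_0$ independent
of $\lambda$.

We claim that every $f$ with $L$-spectrum in
$[\lambda,(1+\delta)\lambda]$ satisfies
\begin{equation}
\label{eq:nonconcentration}
\|f\|_{L^2(Y)}^2\lesssim\delta^\kappa\|f\|^2 .
\end{equation}
Suppose first that $\lambda^{-2/3}\le\delta\le1$, and let
$\ell=(\delta\lambda)^{-1}$. Then $\ell\le\lambda^{-1/3}$ and
$\ell^2\le\delta$. Cover $M$ by balls $B(x_i,\ell)$ whose doubles have
bounded overlap. In normal coordinates at $x_i$, set
$f_i(x)=\zeta(x/\ell)f(x)$, where $\zeta\in C_c^\infty(B(0,2))$ equals $1$
on $B(0,1)$. Since $g^{jk}(x)=\delta^{jk}+O(|x|^2)$, on $B(0,2\ell)$ we have
\begin{equation}
\label{eq:freeze}
|(\Delta_0+\lambda^2)f_i|\lesssim
|(\Delta_g+\lambda^2)f|+\ell^2|\nabla^2f|
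+\ell^{-1}|\nabla f|+\ell^{-2}|f| .
\end{equation}
The spectral localization and Bochner's formula give
\[
\|(\Delta_g+\lambda^2)f\|\le3\delta\lambda^2\|f\|,\qquad
\|\nabla f\|\lesssim\lambda\|f\|,\qquad
\|\nabla^2f\|\lesssim\lambda^2\|f\| .
\]
Hence
$\sum_i\|(\Delta_0+\lambda^2)f_i\|^2\lesssim\delta^2\lambda^4\|f\|^2$.
Apply Lemma \ref{lem:helmholtz} to $f_i(\cdot/\lambda)$, with
$\rho=2/\delta$ and the $\lambda$-dilate of $Y\cap B(x_i,\ell)$. This yields
\[
\|f\|_{L^2(Y\cap B(x_i,\ell))}^2\lesssim\delta^\kappa
\bigl(\|f_i\|^2+\delta^{-2}\lambda^{-4}\|(\Delta_0+\lambda^2)f_i\|^2\bigr).
\]
Summing over $i$ proves \eqref{eq:nonconcentration}.

If $M$ is flat, the term $\ell^2|\nabla^2f|$ is absent from
\eqref{eq:freeze}. The argument then works with $\ell=\min\{1,T\}$, and the
resulting window contains $[\lambda,\lambda+1]$. If $d=2$ and
$\delta=\lambda^{-1}$, then \eqref{eq:nonconcentration} follows from
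Theorem \ref{thm:GMX}. This proves the claim in all cases.

Now let $w=(1-\cos(L/\lambda))u$. If $\operatorname{dist}(x,F)>1/\lambda$,
then $u$ is constant on a ball about $x$ of radius greater than $1/\lambda$.
By finite propagation speed, $w$ vanishes near $x$. So $w$ is supported in
$Y$. Moreover, Proposition \ref{prop:low} gives
\[
\|w\|^2\lesssim\sum_j\min\{1,\lambda_j^2/\lambda^2\}\,a_j^2
\lesssim R(\lambda).
\]
Let $f=\mathbf 1_{(\lambda,(1+\delta)\lambda]}(L)w$. By
\eqref{eq:nonconcentration},
\[
\|f\|^2=\langle f,w\rangle\le\|f\|_{L^2(Y)}\|w\|
\lesssim\delta^{\kappa/2}\|f\|\,R(\lambda)^{1/2}.
\]
Since $1-\cos\tau\ge1-\cos1$ on $[1,2]$, the left side of
\eqref{eq:window} is $O(\|f\|^2)$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}\textup{(ii)}]
Let $\eta>0$ be in the stated range. Proposition \ref{prop:window}, at
frequency $\mu$ with $\delta=\mu^{-2/3}$ or $\delta=\mu^{-1}$, gives
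$R(\mu)-R(\mu+1)\lesssim\mu^{-\eta}R(\mu)$ for large $\mu$. Split
$(\lambda/2,\infty)$ into unit intervals and use
Corollary \ref{cor:doubling} to get
\[
W(\lambda)\lesssim\lambda^{-4}+\lambda^{-\eta}R(\lambda/2)
\lesssim\lambda^{-\eta}R(\lambda).
\]
Now apply Proposition \ref{prop:comparison}.
\end{proof}

\subsection{Sharpness on the sphere}

\begin{proof}[Proof of Theorem \ref{thm:formula}\textup{(iii)}]
We use longitude $x$ and latitude $y$ on $S^2$. Let $G\subset[0,1]$ be a
compact $(s-1)$-Ahlfors regular set; it is a point if $s=1$ and an interval
if $s=2$. For a large integer $l$, let $G_l$ be a maximal $(2/l)$-separated
subset of $l^{-1/2}G$. Then $\#G_l\asymp l^{(s-1)/2}$.

Given integers $l_n$, let $K_n$ be the union of the squares
\[
\Bigl[\frac{2\pi p}{l_n},\frac{2\pi p+1}{l_n}\Bigr]
\times\Bigl[y,y+\frac1{l_n}\Bigr],
\qquad p\in\mathbb Z,\quad y\in G_{l_n},
\]
whose first factor lies in $I_n=[4^{-n},2\cdot4^{-n}]$. Choose the $l_n$
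inductively so that $l_n\ge l_{n-1}^8$, and so that $\log l_n$ exceeds both
$4^n$ and the number of squares in $K_1\cup\dots\cup K_{n-1}$. The squares
are pairwise disjoint and accumulate only at $(0,0)$. Hence
\[
\Omega:=S^2\setminus\Bigl(\{(0,0)\}\cup\bigcup_{n\ge1}K_n\Bigr)
\]
is open and connected. Also,
\begin{equation}
\label{eq:Kn}
\vol(K_n)\asymp4^{-n}l_n^{(s-3)/2}=l_n^{(s-3)/2+o(1)},
\qquad
\sum_{k>n}\vol(K_k)\lesssim l_n^{-4}.
\end{equation}

We first check that $\dimA\partial\Omega\le s$. The set $\partial K_n$ lies
within $1/l_n$ of $I_n\times l_n^{-1/2}G$. So for $1/l_n\le r\le\rho$, its
part in a $\rho$-ball is covered by $O((\rho/r)^s)$ balls of radius $r$. For
$r\le\rho\le1/l_n$, $O(\rho/r)$ balls suffice. Combining the two ranges gives
the bound $O((\rho/r)^s)$ for all $r\le\rho$, uniformly in $n$. A
$\rho$-ball meets $O(1)$ of the sets $K_n$ with $4^{-n}>\rho$. The
boundaries of those with $r\le4^{-n}\le\rho$ require
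$O(\sum(4^{-n}/r)^s)=O((\rho/r)^s)$ balls in total. The remaining sets lie
in a single ball of radius $O(r)$. This proves the dimension bound.

Next we exhibit a large jump of $N_\Omega$. Fix a large $n$, and put $l=l_n$
and $\mu=\sqrt{l(l+1)}$. The function $e=c_l(\cos y)^le^{ilx}$, with
$c_l\asymp l^{1/4}$, is a normalized eigenfunction of frequency $\mu$. On
$K_n$ we have $\operatorname{Re}e\gtrsim l^{1/4}$. Integrating first in $x$
shows that the integral of $e$ over any coordinate square is $O(l^{-5/4})$.
So the earlier generations contribute $O(l^{-5/4}\log l)$, and the later
ones contribute $O(l^{-3})$. By \eqref{eq:Kn}, both are negligible compared
with $l^{1/4}\vol(K_n)\ge l^{-3/4+o(1)}$. Since $\int_{S^2}e=0$,
\[
N_\Omega(\mu)-N_\Omega(\mu^-)\ge\Bigl|\int_\Omega e\,dV_g\Bigr|^2
\gtrsim l^{1/2}\vol(K_n)^2 .
\]

By Theorem \ref{thm:order}, the tail of each single square is
$O(\lambda^{-1})$, uniformly. We use this for the earlier generations, and
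bound the tail of the remaining union by its volume. The triangle inequality
in $L^2$ gives
\[
R(\mu-1)\lesssim l^{-1}(\log l)^2+\vol(K_n)\le l^{o(1)}\vol(K_n).
\]
The jump at $\mu$ is therefore at least $l^{s/2-1+o(1)}R(\mu-1)$. On the
other hand, $\cJ$ is continuous, so \eqref{eq:formula} would make the jump
$O(l^{-\eta}R(\mu-1))$. Thus \eqref{eq:formula} fails for $\eta>1-s/2$. By
part (ii), this also forces $\dimA\partial\Omega=s$.
\end{proof}

\section{Two-term Kuznecov asymptotics}
\label{sec:two-term}

Throughout this section, $\beta:=d-s\in(0,1]$.

\subsection{A smoothed identity}

\begin{lemma}
\label{lem:smoothed}
Let $h(|\xi|)$ be a Schwartz function on $\R^d$, and let $k=\cK h$. For
every measurable $\Omega$ and $\lambda\ge1$,
\begin{equation}
\label{eq:smoothed}
\int_0^\infty h'(\sigma)R(\lambda\sigma)\,d\sigma
=\lambda^d\int_0^\infty k'(t)V(t/\lambda)\,dt
+O\bigl(\|h\|_*\lambda^{-1/2}R(\lambda)\bigr),
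\end{equation}
where $\|\cdot\|_*$ is a fixed Schwartz norm. Moreover, for
$0<\operatorname{Re}z\le1$,
\begin{equation}
\label{eq:mellin}
\int_0^\infty k'(t)t^{d+z}\,dt
=A(z)\int_0^\infty h'(\sigma)\sigma^{-z}\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We have
$h(|\xi|)=-\int_0^\infty h'(\sigma)\mathbf 1_{\{|\xi|\le\sigma\}}\,d\sigma$.
Hence, by \eqref{eq:Km} and Fubini's theorem,
\begin{align*}
\int_0^\infty h'(\sigma)\cJ(\lambda\sigma)\,d\sigma
&=-\lambda^d\int_0^\infty\chi(r)k(\lambda r)\,dV(r)\\
&=\lambda^d\int_0^\infty k'(t)V(t/\lambda)\,dt+O(\|h\|_*\lambda^{-2}).
\end{align*}
In the last step we removed $\chi$, using the rapid decay of $k$, and
integrated by parts.

Since $h'(0)=0$, we have
$|h'(\sigma)|\lesssim\|h\|_*\min\{\sigma,1/\sigma\}$. Both $R$ and $\cJ$ are
bounded on $[0,1]$. By Theorem \ref{thm:formula}(i), replacing $\cJ$ by $R$
on the left therefore costs at most a constant times $\|h\|_*$ times
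\[
\lambda^{-2}+\lambda^{-1}\sum_{\Lambda=1,2,4,\dots}
\min\Bigl\{\frac\Lambda\lambda,\frac\lambda\Lambda\Bigr\}R(\Lambda)
\lesssim\frac{\log(2\lambda)}{\lambda}R(\lambda).
\]
The last bound uses Corollary \ref{cor:doubling}. This proves
\eqref{eq:smoothed}.

For \eqref{eq:mellin}, integrate the identity
\[
h(0)-h(|\xi|)=\int_{\R^d}(1-\cos(x\cdot\xi))\,k(|x|)\,dx
\]
against $|\xi|^{-d-z}\,d\xi$. The double integral converges absolutely. By
scaling, polar coordinates and an integration by parts on each side,
$\int h'\sigma^{-z}\,d\sigma=c(z)\int k't^{d+z}\,dt$, with $c(z)$
independent of $h$. The pair $h=e^{-\sigma^2}$,
$k=(4\pi)^{-d/2}e^{-t^2/4}$ gives $c(z)=1/A(z)$.
\end{proof}

Fix a smooth nonincreasing $\theta$, equal to $1$ on $(-\infty,0]$ and to
$0$ on $[1,\infty)$. For $0<\delta\le1$, put
$\theta_\delta(\sigma)=\theta((|\sigma|-1)/\delta)$. Then $-\theta_\delta'$
is a probability density on $[1,1+\delta]$. Each Schwartz norm of
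$\theta_\delta$, $\cK\theta_\delta$ or $\cK^{-1}\theta_\delta$ is
$O(\delta^{-N})$ for some $N$. Below, $N\ge1$ is a fixed exponent that
serves for the finitely many norms we use.

\subsection{Constant coefficients}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Assume (i), with $\gamma\le\frac12$. Since $V$ is bounded,
$V(r)=vr^{d+\beta}+O(r^{d+\beta+\gamma})$ for all $r>0$. By
Theorem \ref{thm:order}, $R(\lambda)\lesssim\lambda^{-\beta}$.
Lemma \ref{lem:smoothed} with $h=\theta_\delta$ gives
\[
-\int_0^\infty\theta_\delta'(\sigma)R(\lambda\sigma)\,d\sigma
=\lambda^{-\beta}\bigl(A(\beta)v+O(\delta+\delta^{-N}\lambda^{-\gamma})\bigr).
\]
The left side is at most $R(\lambda)$. The same average at
$\lambda/(1+\delta)$ is at least $R(\lambda)$. Taking
$\delta=\lambda^{-\gamma/(N+1)}$ proves (ii).

Assume (ii), with $\eta\le\frac12$. Then
$R(\mu)=A(\beta)v\mu^{-\beta}+O(\mu^{-\beta-\eta})$ for all $\mu>0$. Apply
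Lemma \ref{lem:smoothed} with $k=\theta_\delta$. Since $h'(0)=0$, we have
$\int|h'|\sigma^{-\beta-\eta}\,d\sigma\lesssim\delta^{-N}$, and so
\[
-\lambda^d\int_0^\infty\theta_\delta'(t)V(t/\lambda)\,dt
=\lambda^{-\beta}\bigl(v+O(\delta+\delta^{-N}\lambda^{-\eta})\bigr).
\]
The monotonicity of $V$ gives (i) in the same way.

If the errors are only $o(1)$, fix $\delta$ and use dominated convergence in
\eqref{eq:smoothed} as $\lambda\to\infty$. Then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:perimeter}]
If $\Per(\Omega)<\infty$, then
\[
r^{-d-1}V(r)\to\frac{\vol(B^{d-1})}{d+1}\Per(\Omega),\qquad r\to0^+,
\]
where $B^{d-1}$ is the unit ball of $\R^{d-1}$. This is D\'avila's formula
\cite{Dav}, localized as in \cite[Proposition 3.9]{HX}; it uses only that
$u\in BV(M)$. Since $A(1)\vol(B^{d-1})/(d+1)=1/\pi$, the claim follows from
Theorem \ref{thm:power}.

It remains to show that $\liminf\lambda R(\lambda)<\infty$ implies
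$\Per(\Omega)<\infty$. We use the device of Modica and Mortola \cite{MM}.
Let $\Phi(t)=3t^2-2t^3$ on $[0,1]$, extended by constants, and let
$f=S_\lambda u$. Then $|\Phi'(f)|\le6|f-u|$. By
Proposition \ref{prop:low},
\[
\|\nabla\Phi(f)\|_{L^1}\le6\|f-u\|\,\|\nabla f\|\lesssim\lambda R(\lambda).
\]
As $\lambda\to\infty$, $\Phi(f)\to\Phi(u)=u$ in $L^1$. Lower semicontinuity
of the total variation gives
$\Per(\Omega)\lesssim\liminf\lambda R(\lambda)$.
\end{proof}

\subsection{Oscillating coefficients}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
We use a standard consequence of recurrence: every log-almost periodic $H$
satisfies
\begin{equation}
\label{eq:recurrence}
\sup_{\lambda>0}|H(\lambda)|=\limsup_{\lambda\to\infty}|H(\lambda)| .
\end{equation}
Fix $0<\kappa<\kappa_\Omega$. Let $k_\delta=\cK\theta_\delta$ and
\[
P_\delta(\lambda):=-\int_0^\infty k_\delta'(t)\,t^{d+\beta}\,
\Pi(t/\lambda)\,dt .
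\]
Approximating $\Pi$ uniformly by finite sums shows that $P_\delta$ is
log-almost periodic. By \eqref{eq:mellin},
\begin{equation}
\label{eq:coefficients}
\widehat{P_\delta}(-y)=-\widehat\Pi(y)\,A(\beta+iy)
\int_0^\infty\theta_\delta'(\sigma)\sigma^{-\beta-iy}\,d\sigma .
\end{equation}

Theorem \ref{thm:order} gives $R(\lambda)\lesssim\lambda^{-\beta}$. By
Proposition \ref{prop:window} and \eqref{eq:smoothed}, for large $\lambda$
and $\lambda^{-2/3}\le\delta\le1$,
\begin{equation}
\label{eq:approximation}
|\lambda^\beta R(\lambda)-P_\delta(\lambda)|
\le C\delta^\kappa+\varepsilon_\delta(\lambda),
\end{equation}
where $C$ is independent of $\delta$ and
\[
\varepsilon_\delta(\lambda):=C\delta^{-N}\lambda^{-1/2}
+\int_0^\infty|k_\delta'(t)|\,t^{d+\beta}
\left|\frac{V(t/\lambda)}{(t/\lambda)^{d+\beta}}-\Pi(t/\lambda)\right|dt .
\]
For fixed $\delta$, dominated convergence gives
$\varepsilon_\delta(\lambda)\to0$ as $\lambda\to\infty$.

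By \eqref{eq:recurrence} and \eqref{eq:approximation},
$\sup|P_\delta-P_{\delta'}|\le C(\delta^\kappa+\delta'^\kappa)$. So as
$\delta\to0$, the functions $P_\delta$ converge uniformly to a log-almost
periodic $P$, with $\sup|P-P_\delta|\le C\delta^\kappa$. Letting
$\delta\to0$ in \eqref{eq:coefficients} gives the formula for $\widehat P$.
Furthermore,
\begin{equation}
\label{eq:final-approximation}
|\lambda^\beta R(\lambda)-P(\lambda)|
\le2C\delta^\kappa+\varepsilon_\delta(\lambda).
\end{equation}
Letting $\lambda\to\infty$ and then $\delta\to0$ proves \eqref{eq:profile}.

By \eqref{eq:profile} and Proposition \ref{prop:window},
\[
\limsup_{\lambda\to\infty}|P((1+\delta)\lambda)-P(\lambda)|
\lesssim\delta^\kappa .
\]
Together with \eqref{eq:recurrence}, this gives \eqref{eq:holder}.

Finally, suppose the error in the hypothesis is $O(r^\gamma)$, with
$\gamma\le\frac12$. Then
$\varepsilon_\delta(\lambda)\lesssim\delta^{-N}\lambda^{-\gamma}$. The
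choice $\delta=\lambda^{-\gamma/(N+1)}\ge\lambda^{-2/3}$ in
\eqref{eq:final-approximation} gives $\eta=\kappa\gamma/(N+1)$.
\end{proof}

\section{Kuznecov asymptotics for self-similar boundaries}
\label{sec:self-similar}

Let $\partial\Omega=F_1\cup\dots\cup F_m$ be an admissible self-similar
boundary of dimension $s$. To each piece $F_i$, Hu and Xi attach a local
crossing function $f_i$, which is bounded and continuous on $(0,\infty)$.
They prove the following for some $\gamma>0$, as $r\to0^+$.
\begin{enumerate}
\item[(a)] $V(r)=\sum_if_i(r)+O(r^{2d-s+\gamma})$, whatever the arithmetic
type of the pieces \cite[proof of Lemma 4.4]{HX}.
\item[(b)] If $F_i$ has contraction ratios $r_j$, so that $\sum_jr_j^s=1$,
then
\[
f_i(r)=\sum_jr_j^{2d}f_i(r/r_j)+O(r^{2d-s+\gamma});
\]
see \cite[Proposition 4.2]{HX}.
\item[(c)] $f_i(r)\asymp r^{2d-s}$, and $r^{s-2d}f_i(r)$ converges if $F_i$
is non-lattice \cite[Corollary 4.3]{HX}.
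\end{enumerate}
For lattice pieces we need a continuous profile and a rate. Both come from
the classical generating function method for discrete renewal equations.

\begin{lemma}
\label{lem:renewal}
If $F_i$ is lattice with span $h$, then there are $\gamma'>0$ and a
continuous, multiplicatively $e^h$-periodic function $\Pi_i$ such that
\[
f_i(r)=r^{2d-s}\bigl(\Pi_i(r)+O(r^{\gamma'})\bigr),\qquad r\to0^+.
\]
\end{lemma}

\begin{proof}
Write $r_j=e^{-k_jh}$, where the positive integers $k_j$ have greatest
common divisor one. Put $Z(t)=e^{(2d-s)t}f_i(e^{-t})$ for $t\ge0$, and
$Z(t)=0$ for $t<0$. By (b),
\[
z(t):=Z(t)-\sum_jr_j^sZ(t-k_jh)=O(e^{-\gamma t}),\qquad t\ge0 .
\]
For $0\le t<h$ and $|w|<1$, it follows that
\[
\sum_{n\ge0}Z(t+nh)w^n
=\frac{\sum_{n\ge0}z(t+nh)w^n}{1-\sum_jr_j^sw^{k_j}} .
\]
The numerator is holomorphic in $|w|<e^{\gamma h}$, and it is bounded on
smaller discs uniformly in $t$. A zero of the denominator with $|w|\le1$
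must satisfy $w^{k_j}=1$ for every $j$. So $w=1$ is the only such zero, and
it is simple.

Choose $\gamma'\in(0,\gamma)$ so that there is no other zero in
$|w|\le e^{\gamma'h}$. The residue theorem gives
$Z(t+nh)=p(t)+O(e^{-\gamma'nh})$ for some function $p$, uniformly in
$0\le t<h$. Extend $p$ with period $h$. On $[0,\infty)$, it is the uniform
limit of the continuous functions $Z(\cdot+nh)$, so it is continuous. Take
$\Pi_i(r)=p(-\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:self-similar}]
By the open set condition, each $F_i$ is $s$-Ahlfors regular \cite{Hut}.
Hence $\dimA\partial\Omega=s$ and $\kappa_\Omega=1-s/d$. For a non-lattice
piece, let $\Pi_i$ be the constant limit in (c). Then $\Pi=\sum_i\Pi_i$ is
log-almost periodic. By (a) and Lemma \ref{lem:renewal},
\[
V(r)=r^{2d-s}(\Pi(r)+o(1)),
\]
and the $o(1)$ is bounded by a positive power of $r$ if all pieces are
lattice. Theorem \ref{thm:profile} now gives the asymptotic formulas and
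\eqref{eq:holder}. By (a), (c) and Theorem \ref{thm:order},
$\liminf_{\lambda\to\infty}P(\lambda)>0$. Applying \eqref{eq:recurrence} to
$\sup P-P$ shows that $\inf P>0$.

Suppose finally that all pieces are lattice and that their spans have a
common integer multiple $h_*$. Then $\Pi$ has the multiplicative period
$q=e^{h_*}$, and so do $P_\delta$ and $P$. The function $P_\Omega$ of
\cite[Theorem 1.5]{HX} is right-continuous and has the same period. At each
of its continuity points $z$, it satisfies
$P_\Omega(z)=\lim_{n\to\infty}(q^nz)^{d-s}R(q^nz)$. By \eqref{eq:profile},
this limit is $P(z)$. The continuity points are dense, so right-continuity
gives $P_\Omega=P$.
\end{proof}

\end{document}
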